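\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Hil}{\mathcal H}
\newcommand{\HS}{\mathcal C_2(\mathcal H)}
\DeclareMathOperator{\RUCB}{RUCB}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Amenability versus property $(T)$: a direct proof]
{Amenability versus property $(T)$ for SIN groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pestov, an amenable SIN group with a finite Kazhdan set is
precompact, provided its unitary representations determine its topology. We
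give a short self-contained proof. It rests on an operator version of the
inequality $b/a+a/b\geq 2$, obtained by expanding a square, and it dispenses
with the theory of amenable representations. The same inequality allows the
finite Kazhdan set to be replaced with a compact one, which answers a question
of Pestov.
\end{abstract}

\maketitle

\section{Introduction}

An amenable locally compact Kazhdan group is compact, as one sees by looking at
its regular representation (\cite{BdlHV}, Th.~1.1.6). A general topological
group has no regular representation, and the statement breaks down. Pestov
found that it survives for groups with small invariant neighbourhoods (SIN
groups), in the following form.

\begin{theorem}[Pestov \cite{P18}, Th.~1.2]\label{th:main}
Suppose that $G$ is an amenable SIN group with strong property $(T)$, and that
points and closed subsets of $G$ are separated by continuous unitary
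representations. Then $G$ is precompact.
\end{theorem}

The proof in \cite{P18}, the only earlier one known to us, combines three
results. First, every representation $\pi$ of an amenable SIN group admits a
conjugation-invariant state on the algebra of all bounded operators (Giordano
and Pestov \cite{GP}, see also \cite{P00}). Second, such a state yields almost
invariant vectors for $\pi\otimes\bar\pi$ (Bekka \cite{Bek}, Th.~5.1). Third,
an invariant vector for $\pi\otimes\bar\pi$ yields a finite-dimensional
subrepresentation of $\pi$ (cf.\ Bekka and Valette \cite{BV}). Most of the work
lies in the second result. There one approximates the state weakly by trace
class operators, passes from weak to norm almost invariance by Day's convexity
argument, and extracts square roots with the help of the Powers--St\o rmer
inequality \cite{PS}.

Our proof has none of these steps, since it never produces almost invariant
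vectors. The invariant mean is applied once, to finitely many explicit
functions. To see the idea, let $Q$ be a finite symmetric subset of a discrete
group, and let $a$ be a strictly positive function on the group with
\[\frac1{\abs Q}\sum_{s\in Q}a(s^{-1}g)\leq r\,a(g).\]
The ratios $f_s(g)=a(s^{-1}g)/a(g)$ are bounded, and their average over $s$ is
at most $r$. On the other hand, $f_s(sg)+f_{s^{-1}}(g)\geq 2$, because the two
summands are reciprocal. If there is an invariant mean, then $r\geq 1$. This is
a way to prove one half of Kesten's criterion \cite{K}; testing amenability on
ratios of superharmonic functions goes back at least to Northshield \cite{N}.

We show that the argument goes through when $a$ is a positive operator, once
the ratio is suitably defined. From the earlier proof we keep two ideas: the
way the SIN property is used \cite{GP}, and the application of property $(T)$
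to Hilbert--Schmidt operators \cite{BV}. Nothing is quoted beyond textbook
facts about Hilbert spaces.

The proof of Theorem \ref{th:main} is complete at the end of Section
\ref{s:finite}. In Section \ref{s:compact} we adapt it to settle a question
raised in the closing section of \cite{P18}.

\begin{theorem}\label{th:compact}
Theorem \ref{th:main} remains true with property $(T)$ in place of strong
property $(T)$.
\end{theorem}

For instance, the unitary group of the hyperfinite $II_1$ factor, with the
strong topology, is not a Kazhdan group.

\section{Some notions concerning topological groups}

Groups are Hausdorff, representations are unitary and strongly continuous, and
operators are bounded.

\subsection{Amenability}
A function $f$ on $G$ is \emph{right uniformly continuous} if $f(g)-f(h)\to0$
as $gh^{-1}\to e$. The bounded such functions form the space $\RUCB(G)$. The
group is \emph{amenable} if this space carries a \emph{left-invariant mean}: a
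positive linear functional $m$ with $m(1)=1$ that takes the same value on $f$
and on $g\mapsto f(sg)$, for all $s\in G$.

\subsection{Small invariant neighbourhoods}\label{ss:sin}
The group $G$ is \emph{SIN} if every neighbourhood of $e$ contains one that is
invariant under conjugation. Given a representation $\pi$ of such a group, a
vector $\xi$ and $\delta>0$, take an invariant neighbourhood $V$ inside
$\{g\colon\norm{\pi_g\xi-\xi}<\delta\}$. Since $gh^{-1}$ and $h^{-1}g$ are
conjugate,
\begin{equation}\label{eq:sin}
\norm{\pi_g\xi-\pi_h\xi}<\delta\quad\text{whenever }gh^{-1}\in V.
\end{equation}
Hence $g\mapsto q(\pi_g\xi)$ belongs to $\RUCB(G)$ for every bounded quadratic
form $q$.

\subsection{Property $(T)$}
A set $Q\subseteq G$ is a \emph{Kazhdan set}, with constant $\e>0$, if in every
representation without non-zero invariant vectors each unit vector is moved by
at least $\e$ by some element of $Q$. \emph{Property $(T)$} means that there is
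a compact Kazhdan set, and \emph{strong property $(T)$} that there is a finite
one. Enlarging $Q$, we always assume that $e\in Q=Q^{-1}$.

\subsection{Weak mixing}\label{ss:wm}
Let $\pi$ be a representation of $G$ in $\Hil$. The vectors with totally
bounded orbit form a closed invariant subspace $\Hil_0$, and $\pi$ is
\emph{weakly mixing} if $\Hil_0=0$. The restriction of $\pi$ to $\Hil_0^\perp$
is always weakly mixing.

For an operator $X$ on $\Hil$ we write
\[X_s=\pi_sX\pi_s^\ast.\]
On the Hilbert space $\HS$ of Hilbert--Schmidt operators this formula defines
the representation $\pi\otimes\bar\pi$. If $\pi$ is weakly mixing, then $\HS$
has no non-zero invariant vector. Indeed, an invariant $X$ is a compact
operator commuting with $\pi$, so every orbit $\pi(G)X\eta=X\pi(G)\eta$ is
totally bounded, and $X\eta=0$.

\section{Ratios of positive operators}\label{s:ratios}

Let $A$ and $B$ be positive operators on $\Hil$, with $A$ injective. Define
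\[[B/A](x)=2\int_0^\infty\ip{Be^{-tA}x}{e^{-tA}x}\,dt\in[0,\infty],
\qquad x\in\Hil.\]
This expression is additive, positively homogeneous and monotone in $B$. For a
unitary $U$ one has
\begin{equation}\label{eq:cov}
[UBU^\ast/UAU^\ast](Ux)=[B/A](x).
\end{equation}
The contractions $e^{-tA}$ tend to zero strongly as $t\to\infty$, because
$\norm{e^{-tA}A}\leq1/t$ and $A$ has dense range. Therefore
\begin{equation}\label{eq:one}
[A/A](x)=-\int_0^\infty\frac d{dt}\norm{e^{-tA}x}^2\,dt=\norm x^2.
\end{equation}
In particular, if $B\leq cA$, then $[B/A]$ is a bounded quadratic form, with
$[B/A](x)\leq c\norm x^2$.

Here is the substitute for $b/a+a/b\geq2$. Theorem \ref{th:main} needs only the
case $x=y$.

\begin{lemma}\label{l:ratio}
For injective positive operators $A,B$ and unit vectors $x,y$,
\[[B/A](x)+[A/B](y)\geq2-2\norm{x-y}^2.\]
\end{lemma}

\begin{proof}
Put $u=e^{-tA}x$ and $v=e^{-tB}y$. Expanding $\ip{(A+B)(u-v)}{u-v}\geq0$ gives
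\[\ip{(A+B)u}u+\ip{(A+B)v}v\geq2\re\ip{(A+B)u}v=-2\frac d{dt}\re\ip uv.\]
Multiply by $2$ and integrate over $[0,\infty)$. In view of \eqref{eq:one}, the
result is
\[2+[B/A](x)+[A/B](y)\geq4\re\ip xy=4-2\norm{x-y}^2.\qedhere\]
\end{proof}

\begin{remark}
The integral defining $[B/A]$ is the classical formula for the solution $T$ of
the Lyapunov equation $AT+TA=2B$. For matrices, the case $x=y$ of the lemma can
also be derived from the concavity of
$(S,T)\mapsto\operatorname{tr}(S^{1/2}T^{1/2})$, due to Wigner and Yanase and
generalized by Lieb \cite{L}. We make no use of these facts.
\end{remark}

\section{Amenability versus finite Kazhdan sets}\label{s:finite}

The role of the function $a$ from the Introduction is played by an operator
analogue of the Green function.

\begin{lemma}\label{l:green}
Let $Q$ be a finite Kazhdan set in $G$, and let $\pi$ be a weakly mixing
representation of $G$ in $\Hil\neq0$. There are $r\in(0,1)$ and an injective
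positive operator $A$ on $\Hil$ such that
\[\frac1{\abs Q}\sum_{s\in Q}A_s\leq rA.\]
\end{lemma}

\begin{proof}
Consider the operator $PX=\abs Q^{-1}\sum_{s\in Q}X_s$ on $\HS$. If
$\norm X_2=1$, then by Subs.~\ref{ss:wm} some $s\in Q$ satisfies
$\norm{X_e-X_s}_2\geq\e$, and so $\norm{X_e+X_s}_2\leq\sqrt{4-\e^2}$. Thus
$\norm P\leq(\abs Q-2+\sqrt{4-\e^2})/\abs Q<1$. Fix $r$ with $\norm P<r<1$.

If $\Hil$ is separable, take an injective positive $C\in\HS$, say a diagonal
operator with entries $2^{-k}$, and set
\[A=\sum_{n\geq0}r^{-n}P^nC.\]
The series converges in $\HS$ and has positive terms. So $A\geq C$ is
injective, and $PA=r(A-C)\leq rA$.

In general, split $\Hil$ into an orthogonal sum of cyclic subspaces for the
group generated by $Q$. They are separable, and $P$ preserves the operators
supported on any one of them. Construct $A$ on each summand as above, scale it
to have norm one, and take the direct sum.
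\end{proof}

\begin{theorem}\label{th:wm}
An amenable SIN group with strong property $(T)$ has no weakly mixing
representation in a non-zero Hilbert space.
\end{theorem}

\begin{proof}
Suppose $\pi$ is such a representation, and take $Q$, $r$, $A$ as in Lemma
\ref{l:green}. Fix a unit vector $\xi$ and put
\begin{equation}\label{eq:f}
f_s(g)=[A_s/A](\pi_g\xi),\qquad s\in Q,\ g\in G.
\end{equation}
As $A_s\leq\abs QA$, the form $[A_s/A]$ is bounded, and $f_s\in\RUCB(G)$ by
Subs.~\ref{ss:sin}. The choice of $A$ gives
\[\frac1{\abs Q}\sum_{s\in Q}f_s\leq r.\]
By \eqref{eq:cov} we have $f_{s^{-1}}(g)=[A/A_s](\pi_{sg}\xi)$, so Lemma
\ref{l:ratio} with $x=y=\pi_{sg}\xi$ gives
\[f_s(sg)+f_{s^{-1}}(g)\geq2.\]
A left-invariant mean $m$ therefore satisfies $m(f_s)+m(f_{s^{-1}})\geq2$.
Averaging over $s\in Q=Q^{-1}$, we obtain $2r\geq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
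Let $V$ be an open neighbourhood of $e$. Since representations separate $e$
from $G\setminus V$, there are a representation $\pi$, a vector $\xi$ and
$\delta>0$ such that $\norm{\pi_g\xi-\xi}<\delta$ implies $g\in V$. (The
finitely many vectors defining a strong neighbourhood are merged into one by
taking a direct sum.) By Theorem \ref{th:wm}, $\Hil_0^\perp=0$, so the orbit of
$\xi$ is totally bounded. Choose a finite $F\subseteq G$ such that for each
$g\in G$ some $h\in F$ satisfies $\norm{\pi_g\xi-\pi_h\xi}<\delta$. Then
$h^{-1}g\in V$. Thus $G=FV$, and $G$ is precompact.
\end{proof}

\section{Amenability versus compact Kazhdan sets}\label{s:compact}

When $Q$ is only compact, the average over $Q$ is replaced with an integral.
Integrals of operators are understood in the weak sense.

\begin{lemma}\label{l:green2}
Let $Q$ be a compact Kazhdan set in $G$, and let $\pi$ be a weakly mixing
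representation of $G$ in $\Hil\neq0$. There are a symmetric Borel probability
measure $\nu$ on $Q$, a number $r\in(0,1)$ and an injective positive operator
$A$ on $\Hil$ such that $\int_QA_s\,d\nu(s)\leq rA$.
\end{lemma}

\begin{proof}
Consider the continuous functions $s\mapsto\norm{X_s-X}_2^2$ on $Q$, where
$\norm X_2=1$. A convex combination of them is the squared displacement of a
unit vector in a finite multiple of $\pi\otimes\bar\pi$, so its maximum is at
least $\e^2$. By the Hahn--Banach theorem, a non-zero functional separates
their convex hull from the open convex set
$\{f\in C(Q,\mathbb R)\colon\max f<\e^2\}$. Being bounded above on the latter
set, the functional is positive. After normalization it is a probability
measure $\mu$ with
\[\int_Q\norm{X_s-X}_2^2\,d\mu(s)\geq\e^2\quad\text{whenever }\norm X_2=1.\]
Let $\check\mu$ be the image of $\mu$ under inversion, and put
$\nu=\frac12\delta_e+\frac14(\mu+\check\mu)$. The operator
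$PX=\int_QX_s\,d\nu(s)$ on $\HS$ is self-adjoint, and for $\norm X_2=1$,
\[\ip{PX}X=1-\frac14\int_Q\norm{X_s-X}_2^2\,d\mu(s)\in[0,1-\e^2/4].\]
Hence $\norm P<1$, and $A$ is constructed as in Lemma \ref{l:green}. The cyclic
subspaces used there are still separable, because the sets
$\pi(Q^n)x\subseteq\Hil$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
As before, it is enough to rule out a weakly mixing representation $\pi$ in
$\Hil\neq0$. Take $Q$, $\nu$, $r$, $A$ as in Lemma \ref{l:green2}, fix a unit
vector $\xi$, and define $f_s\colon G\to[0,\infty]$ by \eqref{eq:f}. Choose
$\delta>0$ with $\delta^2<1-r$. By \eqref{eq:sin} and compactness, there are a
finite Borel partition $(Q_i)$ of $Q$ and elements $s_i\in G$ such that
\[\norm{\pi_{sg}\xi-\pi_{s_ig}\xi}<\delta\quad
\text{for all }s\in Q_i,\ g\in G.\]
Set
\[F_i(g)=\int_{Q_i}f_s(g)\,d\nu(s),\qquad
F_i'(g)=\int_{Q_i}f_{s^{-1}}(g)\,d\nu(s).\]
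By Tonelli's theorem, $F_i(g)=[B_i/A](\pi_g\xi)$, where
$B_i=\int_{Q_i}A_s\,d\nu(s)$. Since $\sum_iB_i\leq rA$, we have
$F_i\in\RUCB(G)$ and $\sum_iF_i\leq r$. The same holds for the $F_i'$, because
$\nu$ is symmetric.

For $s\in Q_i$, Lemma \ref{l:ratio} with $B=A_s$, $x=\pi_{s_ig}\xi$ and
$y=\pi_{sg}\xi$ gives $f_s(s_ig)+f_{s^{-1}}(g)\geq2-2\delta^2$. Consequently,
\[F_i(s_ig)+F_i'(g)\geq(2-2\delta^2)\,\nu(Q_i).\]
Apply a left-invariant mean and sum over $i$. This yields $2r\geq2-2\delta^2$,
contrary to the choice of $\delta$.
\end{proof}

Recall that a group is \emph{extremely amenable} if each of its continuous
actions on a non-empty compact space has a fixed point. Such a group is
amenable. If it is non-trivial, it is not precompact, for otherwise it would
act freely on its compact completion.

\begin{corollary}
A non-trivial extremely amenable SIN group whose representations separate
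points and closed sets does not have property $(T)$. \qed
\end{corollary}

\begin{example}
The corollary applies to the following groups (see \cite{P18}, Sections 3
and 5, for the hypotheses and for references):
\begin{itemize}
\item the unitary group of the hyperfinite $II_1$ factor, with the strong
topology;
\item the full group of an ergodic hyperfinite equivalence relation preserving
a diffuse probability measure, with the uniform topology;
\item the group $L^0([0,1],K)$, with the topology of convergence in measure,
where $K$ is a non-trivial compact metrizable group.
\end{itemize}
Pestov showed that these groups lack strong property $(T)$. He left property
$(T)$ undecided, except for the last group with $K$ the circle.
\end{example}

\section{Some remaining questions}

Both amenability and the SIN property are needed in order to average the
functions $f_s$. The method therefore does not address the questions of
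\cite{P18} about groups that lack one of the two. These include property $(T)$
for $U(\ell^2)$ with the norm topology, which is not amenable, and for the
group of measure-preserving transformations of $[0,1]$ with the weak topology,
which is not SIN.

\end{document}
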